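\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pb}{\bar p}

\title{Stake-governed tug-of-war: the sharp move probability\\ and the game on any finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stake-governed tug-of-war, two players spend fixed budgets on chances to move a counter over a graph. In the leisurely version, a turn produces a move only with probability~$\e$. Fu, Hammond and Pete solved this version on trees in which one leaf carries the whole reward, for $\e<|V|^{-2|B|-1}/4$, where $V$ and $B$ are the sets of vertices and leaves.

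We show that their solution holds for all $\e\le 1/|B|$, and that this bound is optimal for every number of leaves. We then treat arbitrary finite graphs and payments. For all but finitely many budget ratios, and all small $\e$, the value is exactly the biased infinity harmonic function, a pure Nash equilibrium exists, and equilibrium stakes obey the formula of Fu, Hammond and Pete. If every move matters, the exceptional ratios are precisely those at which the harmonic function is not differentiable in the ratio, and each is surrounded by a window of width of order $\e$ in which pure equilibria fail to exist. The value and the equilibrium stakes do not depend on what is paid when the game never ends.
\end{abstract}

\section{Introduction}

In 1987, Harris and Vickers~\cite{HV} modelled a patent race by a counter that two firms push in opposite directions, each buying better odds at every step. In 2009, Peres, Schramm, Sheffield and Wilson~\cite{PSSW} let a fair coin choose the mover, and found that the value of the game is infinity harmonic. Fu, Hammond and Pete~\cite{FHP} joined the two themes in a game on a graph whose players buy their odds from fixed budgets.

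Their theorem has three restrictions. The probability $\e$ of a move must be extremely small. The graph must be a tree with one paying leaf. And the minimizing player must pay the maximum if the game never ends. This article finds the optimal form of the first restriction and removes the other two. We begin with the rules and definitions, and then state the results.

\subsection{The rules of the game}

Let $(V,E)$ be a finite graph whose vertices are split into a non-empty set $O$ of \emph{open} vertices and a \emph{boundary} $B$. Let $f:B\to[0,1]$ be the payment function. The counter never visits a second component of $O$, so we assume that $O$ is connected and that every boundary vertex has an open neighbour. If $f$ is constant, then all finished games pay the same. We exclude this case and normalize so that $\min f=0$ and $\max f=1$. We call $(V,E,f)$ a \emph{boundary-payment graph}.

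Fix the \emph{move probability} $\e\in(0,1)$. A state of play is a pair $(p,v)$, where $v$ is the counter's location and $p\in[0,1]$ is Maxine's \emph{share} of the combined reserves of the two players, Maxine and Mina. The budget ratio used in~\cite{FHP} is $\lambda=p/(1-p)$.

At each turn, Maxine and Mina simultaneously stake proportions $s,t\in[0,1]$ of their own reserves. The stakes are revealed and are not returned. Put
\[
\pi=\frac{sp}{sp+t(1-p)},\qquad q=\frac{(1-s)p}{(1-s)p+(1-t)(1-p)},
\]
where $0/0$ is read as $p$, following the status quo rules of~\cite{FHP}. The share becomes $q$. With probability $\e\pi$, Maxine moves the counter to a neighbour of her choice. With probability $\e(1-\pi)$, Mina does so. Otherwise the counter stays put.

We write $(p_i,X_i)$ for the state after $i$ turns. The game ends at the first time $F$ with $X_F\in B$, and Mina then pays Maxine $f(X_F)$. If $F=\infty$, she pays a fixed amount $\beta\in[0,1]$. In~\cite{FHP}, $\beta=1$. Here $\beta$ is arbitrary.

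\subsection{Principal definitions}

A strategy chooses stakes and moves at random, with laws that depend measurably on the history. It is \emph{pure} if it uses no randomness. A strategy of Maxine \emph{secures} $c$ if the mean payment is at least $c$ against every strategy of Mina. The \emph{lower value} is the supremum of the amounts that Maxine can secure. The \emph{upper value} is defined symmetrically, and the \emph{value} exists if the two agree. A \emph{Nash equilibrium} from a given state is a strategy pair from which neither player gains by deviating.

For $p\in(0,1)$, there is a unique function $h(p,\cdot):V\to\R$ that equals $f$ on $B$ and satisfies
\begin{equation}\label{e.h}
h(p,v)=p\max_{w\sim v}h(p,w)+(1-p)\min_{w\sim v}h(p,w)\qquad(v\in O);
\end{equation}
see~\cite[Section 1.5]{PS}. This is the biased infinity harmonic function. A prime will denote differentiation in the share. For $v\in O$, set
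\[
\Delta(p,v)=\max_{w\sim v}h(p,w)-\min_{w\sim v}h(p,w),\qquad S(p,v)=\frac{\Delta(p,v)}{h'(p,v)},
\]
the latter when the derivative exists and is positive. Then $\e S$ is the stake function of~\cite{FHP}. A vertex $v\in O$ is \emph{idle} at $p$ if $\Delta(p,v)=0$. A share $p$ is a \emph{kink} if some $h(\cdot,v)$ is not differentiable at~$p$.

\begin{definition}
A player \emph{conforms} at a turn begun in state $(p,v)$ if she stakes the proportion $\e S(p,v)$ and, should she win a move, goes to a neighbour that maximizes (for Maxine) or minimizes (for Mina) $h(p,\cdot)$. The game is \emph{solved at} $p$ if the following hold from $(p,v)$, for every $v\in O$.
\begin{enumerate}
\item The value exists and equals $h(p,v)$.
\item There is a pure Nash equilibrium.
\item Under any Nash equilibrium, both players almost surely conform at every turn. In particular, the share stays equal to $p$.
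\end{enumerate}
\end{definition}

A \emph{root-reward tree} is a tree whose boundary is its set of leaves, with $f$ the indicator of one leaf $r$, the root. For $w\ne r$, let $w_+$ be the parent of $w$. Let $m(w)$ be the distance from $w$ to the nearest leaf among $w$ and its descendants. If $w_+\ne r$, then $m(w_+)\le m(w)+1$, and we call the step from $w$ to $w_+$ a \emph{break} if this inequality is strict.

Let $K$ be the greatest number of breaks on a path from an open vertex to the root. This is the MS-depth of~\cite{FHP}. Each break exhibits its own leaf off the path. Counting also the root and a leaf below the path, we get $K+2\le|B|$.

\subsection{Main results}

The main result of~\cite{FHP} (Theorems~1.8 and~1.13 there) is that, for $\beta=1$, the game on a root-reward tree is solved at every share when $\e<|V|^{-2|B|-1}/4$. Their proof gives the finer bound $|V|^{-2K-3}/4$. Our first theorem finds the optimal bound in terms of either $|B|$ or $K$.

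\begin{theorem}\label{t.tree}
\leavevmode
\begin{enumerate}
\item On a root-reward tree, the game is solved at every $p\in(0,1)$ if $\e\le1/(K+2)$, and hence if $\e\le1/|B|$.
\item For each $N\ge1$, there is a root-reward tree with $|B|=K+2=N+1$ on which, for each $\e>1/|B|$, there is a state with no pure Nash equilibrium. If $1/|B|<\e\le1/2$, the upper value at this state is less than $h$.
\end{enumerate}
\end{theorem}

Strategies in~\cite{FHP} depend only on the state and the turn index. When $\beta=1$, part~(1) also holds within that class: see Section~\ref{s.markov}.

The second theorem identifies the graphs without idle vertices on which a single small $\e$ works for all shares.

\begin{theorem}\label{t.threshold}
Let $(V,E,f)$ be a boundary-payment graph in which no vertex is idle at any $p\in(0,1)$. There is an $\e_c\in[0,1]$ with the following properties.
\begin{enumerate}
\item If $\e<\e_c$, the game is solved at every $p\in(0,1)$. If $\e>\e_c$, some state has no pure Nash equilibrium.
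\item $\e_c>0$ if and only if there is no kink. In that case the functions $S(\cdot,v)$ have a common Lipschitz constant $L$ on $(0,1)$, and $\e_c\ge2/(2+L)$.
\end{enumerate}
\end{theorem}

The third theorem applies to every graph.

\begin{theorem}\label{t.general}
Let $(V,E,f)$ be a boundary-payment graph.
\begin{enumerate}
\item There is a finite set $\Lambda\subset(0,1)$ such that, for each $p\in(0,1)\setminus\Lambda$, the game is solved at $p$ for all small enough $\e$.
\item For every $p\in(0,1)$ and $v\in O$, the upper and lower values tend to $h(p,v)$ as $\e\to0$.
\item Let $I\subset(0,1)$ be a compact interval such that no vertex is idle at any $p\in I$. Let $\rho(p)$ be the distance from $p$ to the nearest kink, or one if there is no kink. There are $c,C>0$, depending only on the graph and $I$, such that for $p\in I$:
\begin{enumerate}
\item the game is solved at $p$ if $\e\le c\rho(p)$;
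\item if $\e\ge C\rho(p)$, some state $(p,v)$ has no pure Nash equilibrium;
\item for every $\e$, the upper and lower values are within $C\e$ of $h(p,v)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, the $T$ graph of~\cite[Section 3.3]{FHP} has no idle vertex and a single kink, at which $\lambda$ is the golden ratio. By part~(3), the leisurely game on it is solved on any compact range of shares, apart from a window around the kink whose width has exact order~$\e$.

\section{Earlier work on tug-of-war with budgets}

Klumpp~\cite{Kl} studied the fixed-budget game on an integer interval with a move at every turn. He derived an equilibrium with equal stake proportions for Tullock contests of exponent at most $1/2$; the contest used here has exponent one. Games in which players pay their own stakes behave very differently~\cite{HV,H}. Constant-bias tug-of-war was analysed in~\cite{PPS,PS}. When the higher bid wins outright, links between bidding games and random-turn games go back to~\cite{LLPSU}; see~\cite{AJZ} for all-pay bidding.

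We know of no solution of the leisurely game beyond that in~\cite{FHP}. Section~7 of that article asks about the game beyond root-reward trees and about the value when $\beta<1$. It also suggests that a continuous-time version may be solvable off a finite set of budget ratios. Our theorems address the first two questions and prove the discrete counterpart of the suggestion.

Several ideas below come from~\cite{FHP}. Lemma~\ref{l.mimic} develops its mimicry argument. Lemma~\ref{l.lip} sharpens its reduction of the one-turn problem to a bound on difference quotients of $S$. Lemma~\ref{l.product} is its product formula, and the expression for $h'$ in Lemma~\ref{l.h} appears there for trees. Composing with a convex function to improve a subsolution, as in Section~\ref{s.general}, is a standard device for the infinity Laplacian. The main new ingredients are the sharp bound on $S'$ in Proposition~\ref{p.slope} and the construction in Proposition~\ref{p.barrier}.

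\section{The big picture: one turn controls the game}\label{s.picture}

To show that Maxine can secure $h$, we find a function $u(q,w)$ that agrees with $h$ at the initial share and whose mean she can stop from falling at every turn. On trees, $u=h$ will do. Where $h$ has kinks, we replace it by a smoother function.

Exchanging the players replaces $f$, $\beta$, $h(p,v)$ and $S(p,v)$ by $1-f$, $1-\beta$, $1-h(1-p,v)$ and $S(1-p,v)$. We refer to this as \emph{symmetry}, and mostly argue for Maxine alone.

\subsection{The harmonic function as the share varies}

\begin{lemma}\label{l.h}
\leavevmode
\begin{enumerate}
\item The functions $h(\cdot,v)$ and $\Delta(\cdot,v)$ are continuous and piecewise rational on $(0,1)$, with finitely many pieces. Both one-sided derivatives of $h(\cdot,v)$ are at least $\Delta(\cdot,v)$.
\item For $v\in O$, we have $1-|V|(1-p)\le h(p,v)\le|V|p$. Thus $h$ extends continuously to $p\in[0,1]$.
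\item Suppose that the set of idle vertices is constant on a non-degenerate compact interval $I\subset(0,1)$. Then derivatives of $h$ taken within $I$ are bounded away from zero on $I\times O$, and no idle vertex has a neighbour in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider pairs of maps $\nu_\pm$ that send each open vertex to a neighbour, and call a pair \emph{proper} if iterating $\nu_+$ always leads to $B$. The chain that follows $\nu_+$ with probability $p$ and $\nu_-$ otherwise is then absorbed in $B$. So the system
\[
g=p\,g\circ\nu_++(1-p)\,g\circ\nu_-\ \text{ on }O,\qquad g=f\ \text{ on }B,
\]
has a unique solution $g_\nu$. It takes values in $[0,1]$ and is rational in $p$.

Let $A_\nu$ be the set of $p$ for which $\nu_+$ and $\nu_-$ select maximizing and minimizing neighbours for $g_\nu$. It is a finite union of points and relatively closed intervals in $(0,1)$, and $g_\nu=h$ on it by uniqueness.

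The sets $A_\nu$ cover $(0,1)$. Indeed, given $p$, let $\nu_\pm$ select extremal neighbours for $h(p,\cdot)$, with $\nu_+$ decreasing the distance to $B$ at idle vertices. A step of $\nu_+$ either raises $h$, or preserves $h$ and lowers this distance, so the pair is proper. This proves the first sentence.

On a piece, differentiation gives $h'=\Delta+p\,h'\circ\nu_++(1-p)\,h'\circ\nu_-$ on $O$, with $h'=0$ on $B$. Hence $h'(p,v)$ is the mean of $\sum_{i<F}\Delta(p,X_i)$ along the chain, which is at least $\Delta(p,v)$.

(2) By~\eqref{e.h}, $h(p,v)\le p+h(p,w)$ whenever $w\sim v$. Follow a path through $O$ to a vertex where $f=0$. The other bound is symmetric.

(3) Suppose that a one-sided derivative of $h(\cdot,v)$ vanishes at a point of $I$. Then $v$ is idle by~(1), so $h(\cdot,w)=h(\cdot,v)$ on $I$ for all $w\sim v$. The same derivative therefore vanishes at the open neighbours of $v$. Since $O$ is connected, all of $O$ is idle and $f$ is constant, a contradiction. The uniform lower bound follows from~(1). If an idle $v$ had a neighbour in $B$, then $h(\cdot,v)$ would be constant on $I$, which we have just excluded.
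\end{proof}

\subsection{The gain at one turn}

For a function $u$ of share and vertex, let $u_+(q,v)$ be the maximum of $u(q,\cdot)$ over the neighbours of $v$. Let $u_-(q,v)$ be the minimum over $v$ and its neighbours; including $v$ has no effect when $u=h$. Put
\[
\LL u(q,v)=q\,u_+(q,v)+(1-q)\,u_-(q,v)-u(q,v),
\]
so that $\LL h=0$. For stakes $(s,t)$ in state $(p,v)$, define the \emph{gain}
\[
\Gamma_u(s,t)=(1-\e)u(q,v)+\e\big(\pi u_+(q,v)+(1-\pi)u_-(q,v)\big)-u(p,v).
\]
If Maxine's move maximizes $u(q,\cdot)$, the mean change in $u$ is at least $\Gamma_u$. If Mina's move minimizes $h(q,\cdot)$, the mean change in $h$ is at most $\Gamma_h$.

Fix $v$ and drop it from the notation. Let $p\in(0,1]$ and $s\in(0,1)$. If $p<1$, then $q$ increases with $t$ from $(1-s)p/(1-sp)$ to one, and $q=p$ only when $t=s$. In all cases $q\ge(1-s)p$. Set
\[
z=q-p,\qquad R=sp/\e,\qquad Z=R+z/\e,\qquad G(q)=q\big(u_+(q)-u_-(q)\big).
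\]
Let $\sigma=sp+t(1-p)$. Then $\sigma\pi=sp$ and $(1-\sigma)q=(1-s)p$. Eliminating $\sigma$ gives $\pi=qR/Z$, and so $\e(\pi-q)=-qz/Z$. Therefore
\begin{equation}\label{e.gain}
Z\ge qR>0,\qquad \Gamma_u=u(q)-u(p)+\e\LL u(q)-\frac{zG(q)}{Z}.
\end{equation}
Suppose now that $\LL u\ge0$, and that Maxine stakes $s=\e(u_+-u_-)/u'$, evaluated at $p$. Then $Ru'(p)=G(p)$, and so
\begin{equation}\label{e.three}
Z\,\Gamma_u\ \ge\ R\big(u(q)-u(p)-zu'(p)\big)-z\big(G(q)-G(p)\big)+\frac z\e\big(u(q)-u(p)\big).
\end{equation}
For $u=h$, this stake is $\e S(p)$ and~\eqref{e.three} is an equality.

\subsection{From one turn to the whole game}

\begin{lemma}\label{l.verify}
Let $J\subset J^*\subset[0,1]$ be compact intervals with $0\notin J$. Let $u:J^*\times V\to\R$ and $s:J\times O\to(0,1)$ be continuous. Suppose that, at each state in $J\times O$, we have $u_+>u$, and every $t$ leads to $q\in J^*$ and $\Gamma_u(s,t)\ge0$. Let Maxine stake $s$ and move to maximize $u(q,\cdot)$, until the time $\tau$ at which the state leaves $J\times O$. Then, however Mina plays, $\tau<\infty$ almost surely and $\E\,u(p_\tau,X_\tau)\ge u(p_0,X_0)$.
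\end{lemma}

\begin{proof}
The process $M_i=u(p_{i\wedge\tau},X_{i\wedge\tau})$ is a bounded submartingale, so it converges. It suffices to show that $\tau$ is finite. By compactness, there is $c>0$ such that $\pi\ge sp\ge c$ and $u_+-u\ge c$ on $J\times O$.

Suppose that $i<\tau$, and condition on the stakes at turn $i+1$. If $q\notin J$, then $\tau=i+1$. Otherwise, the outcomes `no move' and `Maxine moves' give values of $M_{i+1}$ that differ by at least $c$. Thus, with conditional probability at least $\min\{1-\e,\e c\}$, either $\tau=i+1$ or $|M_{i+1}-M_i|\ge c/2$. By the conditional Borel--Cantelli lemma, the latter happens infinitely often on $\{\tau=\infty\}$. Since $M$ converges, this event is null.
\end{proof}

\begin{definition}\label{d.guarantee}
Let $p\in(0,1)$ be such that $S(p,\cdot)$ is defined on $O$. A \emph{guarantee} for Maxine at $p$ is a continuous function $u:J^*\times V\to\R$, with $J^*\ni p$ a compact interval, such that $u(p,\cdot)=h(p,\cdot)$, $u\le f$ on $B$, and:
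\begin{enumerate}
\item[(G1)] in each state $(p,v)$, with $s=\e S(p,v)$, every $t\ne s$ leads to $q\in J^*$ and $\Gamma_u(s,t)>0$;
\item[(G2)] for each $\eta>0$, Maxine has a pure strategy that secures $u(q,w)-\eta$ from every $(q,w)\in J^*\times O$.
\end{enumerate}
Guarantees for Mina are defined by symmetry.
\end{definition}

\begin{proposition}\label{p.solved}
If both players have guarantees at $p$, then the game is solved at $p$.
\end{proposition}

\begin{proof}
Call a strategy of Maxine \emph{enforcing} if it secures $h(p,v)$ from $(p,v)$, and yields strictly more whenever Mina fails to conform at the first turn with positive probability. We construct one.

Maxine conforms, using a proper map $\nu_+$ from the proof of Lemma~\ref{l.h}, until the first turn $\tau$ at which Mina's stake differs from hers. At turn $\tau$, her move maximizes $u(q,\cdot)$. By (G1), the gain $\Gamma$ at this turn is positive. She then adopts the strategy in (G2) for $\eta=1/j$, where $j$ is the least integer with $1/j\le\Gamma/2$.

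While the stakes agree, $\pi=q=p$, even if both stakes are zero. Since $|V|$ consecutive moves by Maxine end the game, $\tau\wedge F$ is almost surely finite. Put $M_i=h(p,X_i)$ for $i<\tau$, and $M_\tau=u(p_\tau,X_\tau)-\Gamma/2$. Stopped at $\tau\wedge F$, this is a bounded submartingale, and the mean payment is at least $\E M_{\tau\wedge F}$. Its first step has positive mean if Mina has positive probability of a wrong stake or a wrong move. So the strategy is enforcing.

Mina has an enforcing strategy by symmetry. The two form a pure Nash equilibrium, and the value is $h(p,v)$.

Now take any Nash equilibrium. Its mean payment is $h(p,v)$. Suppose that $j$ is the first turn at which some player fails to conform with positive probability. If some stake at turn $j$ is wrong with positive probability, consider a player responsible for it. Otherwise, consider a player whose move is wrong. Say this player is Mina.

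Let Maxine keep her strategy for $j-1$ turns and then start an enforcing one. During these turns the share is $p$, and $h(p,X_i)$ is a martingale. Mina still fails at turn $j$ with positive probability: her stake is chosen before she sees Maxine's, and in the second case Maxine's stake is unchanged. So the deviation yields more than $h(p,v)$, a contradiction.
\end{proof}

\subsection{Strategy mimicry: a necessary condition}

\begin{lemma}\label{l.mimic}
Let $p\in(0,1)$, and let $v\in O$ not be idle at $p$. Suppose that there is a pure Nash equilibrium from $(p,v)$. Then $h(\cdot,v)$ is differentiable at $p$, and $s=\e S(p,v)$ satisfies
\[
\Gamma_h(s,t)\ \ge\ 0\ \ge\ \Gamma_h(t,s)\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
From any state $(q,w)$ with $0<q<1$, Mina can answer a pure strategy by copying its stake proportions. She moves to minimize $h(q,\cdot)$, and towards $B$ at idle vertices. The share stays at $q$, the game ends almost surely, and $h(q,X_i)$ is a supermartingale. So the mean payment is at most $h(q,w)$. By symmetry, the equilibrium payment is $h(p,v)$.

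Let $s$ be Maxine's first stake in the equilibrium. If $s=1$, let Mina stake $t<1$. She can then win every later move, and she pays nothing if the counter is in $O$ after the first turn. The mean payment is at most $\e(\pi h_+(p,v)+(1-\pi)h_-(p,v))$. As $t\uparrow1$, this tends to $\e h(p,v)<h(p,v)$. So $s<1$.

Mina may stake any $t<1$ and copy thereafter. Hence $\Gamma_h(s,t)\ge0$. If $s=0$, then $\Gamma_h(s,t)\to-\e p\Delta(p,v)<0$ as $t\downarrow0$. So $s\in(0,1)$, and the inequality extends to $t=1$ by continuity.

Letting $q\to p$ from either side in~\eqref{e.gain}, we find that
\[
h'(p+,v)\ \ge\ \e\Delta(p,v)/s\ \ge\ h'(p-,v).
\]
The symmetric argument gives $h'(p-,v)\ge h'(p+,v)$. So the derivative exists, and each player's first stake is $\e S(p,v)$.
\end{proof}

\subsection{Structure of the remainder of the article}

Section~\ref{s.threshold} decides when $h$ is itself a guarantee, and proves Theorem~\ref{t.threshold}. Section~\ref{s.trees} bounds $S'$ on root-reward trees, and proves Theorem~\ref{t.tree}. Section~\ref{s.general} builds guarantees on arbitrary graphs, and proves Theorem~\ref{t.general}.

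\section{The threshold for the move probability}\label{s.threshold}

In the next two results, we assume that there is no kink and that no vertex is ever idle. By Lemma~\ref{l.h}, each $S(\cdot,v)$ is then continuous and piecewise rational, with values in $(0,1]$.

\begin{proposition}\label{p.hguarantee}
Suppose that $\Gamma_h(s,t)>0$ at every state in $(0,1)\times O$, for $s=\e S$ and all $t\ne s$. Then $h$ is a guarantee for Maxine at every $p\in(0,1)$, with $J^*=[0,1]$.
\end{proposition}

\begin{proof}
Only (G2) needs proof. Apply Lemma~\ref{l.verify} with $u=h$, $s=\e S$ and $J=[\gamma,1-\gamma]$, for small $\gamma>0$. It suffices to show that, from states outside $J\times O$, Maxine secures $h-o(1)$ as $\gamma\to0$. This is clear on $B$. It holds for shares below $\gamma$ by Lemma~\ref{l.h}(2).

If her share exceeds $1-\gamma$, she divides her reserve equally among the next $M=\lceil\gamma^{-1/3}\rceil$ turns, and heads through $O$ for a vertex where $f=1$. The chance that Mina makes a move during these turns is at most $M^2\gamma/(1-\gamma)=o(1)$. The chance that $M$ turns yield fewer than $|V|$ moves is also $o(1)$. So Maxine secures $1-o(1)$.
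\end{proof}

\begin{lemma}\label{l.lip}
Put $\kappa=1/\e-1$. Suppose that $S(q,v)-S(p,v)\le2\kappa(q-p)$ for all $0<p<q<1$ and $v\in O$. Then the hypothesis of Proposition~\ref{p.hguarantee} holds.
\end{lemma}

\begin{proof}
Fix $(p,v)$, and regard $\Gamma=\Gamma_h$ in~\eqref{e.gain} as a function of $q$. It is continuous, piecewise smooth, and zero at $q=p$. So it is enough to show that $\Gamma'(q)/z>0$ for all but finitely many attainable $q$.

We have $R=pS(p)$, and $G=h-h_-=qS(q)h'$, where $h_-$ is non-decreasing. Also $(z/Z)'=R/Z^2$. Therefore
\[
\frac{Z^2\,\Gamma'}{h'}=Z^2-zZ\Big(1-\frac{h_-'}{h'}\Big)-R\,qS(q).
\]
Substitute $Z^2=R^2+Rz/\e+Zz/\e$, and divide by $z$. This gives
\[
\frac{Z^2\,\Gamma'}{z\,h'}=Z\Big(\kappa+\frac{h_-'}{h'}\Big)+R\Big(\frac1\e-S(p)-q\,\frac{S(q)-S(p)}{q-p}\Big).
\]
Since $Z\ge qR$ and $S\le1$, the right-hand side is at least $R(q\kappa+\kappa-2q\kappa)=R\kappa(1-q)$. This is positive for $q<1$.
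\end{proof}

By symmetry, $h$ is a guarantee for Mina if the difference quotients of $S$ are at least $-2\kappa$.

\begin{proof}[Proof of Theorem~\ref{t.threshold}]
Let $\e_c$ be the supremum of those $\e$ for which every state in $(0,1)\times O$ has a pure Nash equilibrium, or zero if there is no such $\e$. The claim for $\e>\e_c$ is immediate.

If $\e<\e_c$, choose $\e_1>\e$ for which every state has a pure equilibrium. By Lemma~\ref{l.mimic}, there is no kink. Moreover, with $u=h$ and move probability $\e_1$, the right-hand side of~\eqref{e.three} is non-negative for all attainable $q$. Now lower $\e_1$ to $\e$. The range of attainable $q$ shrinks, $R=pS(p)$ is unchanged, and the last term strictly increases when $q\ne p$. So Proposition~\ref{p.hguarantee} applies to Maxine, and by symmetry to Mina. Proposition~\ref{p.solved} gives~(1).

We have seen that $\e_c>0$ excludes kinks. Conversely, suppose that there is no kink. A bounded rational function on an interval has no pole in its closure, so the functions $S(\cdot,v)$ have a Lipschitz constant $L$. If $\e\le2/(2+L)$, then $L\le2\kappa$. Lemma~\ref{l.lip} and Propositions~\ref{p.hguarantee} and~\ref{p.solved} then show that the game is solved at every share.
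\end{proof}

\section{Root-reward trees}\label{s.trees}

Write $\pb=1-p$ and $\lambda=p/\pb=e^x$. A dot denotes the derivative in $x$, so that $\dot u=p\pb\,u'$. For integers $k\ge0$, set
\[
[k]=1+\lambda+\dots+\lambda^{k-1},\qquad \theta_k=\frac{\lambda[k]}{[k+1]}=1-\frac1{[k+1]}.
\]

\subsection{The stake function computed explicitly}

\begin{lemma}\label{l.product}
On a root-reward tree, $h(p,v)=\prod_w\theta_{m(w)}$, where $w$ runs over the non-root vertices of the path from $r$ to $v$. For $v\in O$, we have $p\,\Delta(p,v)=h(p,v)/[m(v)]$.
\end{lemma}

\begin{proof}
The $\theta_k$ increase with $k$, starting from $\theta_0=0$ and staying below one. So the product has the right boundary values. Let $v\in O$ and $m=m(v)$. Among the neighbours of $v$, the product is greatest at the parent and least at the children $w$ with $m(w)=m-1$. Equation~\eqref{e.h} thus reads $p/\theta_m+\pb\,\theta_{m-1}=1$, which is readily checked. Finally, $p\Delta=h-h_-=h(1-\theta_{m-1})$.
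\end{proof}

In particular, there are no kinks and no idle vertices. Fix $v\in O$, and write $m=m(v)$. For $k\ge1$, put
\[
g_k=\frac{\dot\theta_k}{\theta_k}=\frac k{\lambda^k-1}-\frac{k+1}{\lambda^{k+1}-1},\qquad y_k=\frac{[m]}{\pb}\,g_k.
\]
Lemma~\ref{l.product} gives
\begin{equation}\label{e.Y}
Y:=\frac1{S(p,v)}=\sum_w y_{m(w)}.
\end{equation}

Let $e_k$ be the derivative of $\log[k+1]$ in $x$. It is the mean of the law on $\{0,\dots,k\}$ with weights $\lambda^j$, and $\dot e_k$ is the variance of this law. Hence $\dot e_k\le e_k(k-e_k)$. Differentiating the two formulas for $\theta_k$, we find that
\begin{equation}\label{e.ge}
g_k=1-(e_k-e_{k-1})=\frac{e_k}{\lambda[k]},\qquad g_1=\pb,\qquad e_1=p.
\end{equation}

Let $\chi(\zeta)=-\frac{d}{d\zeta}\frac{\zeta}{e^\zeta-1}$. Since $\zeta/(e^\zeta-1)$ is convex, $\chi$ decreases from one to zero on $\R$. We have $g_k=\int_k^{k+1}\chi(ax)\,da$. Thus
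\begin{equation}\label{e.mono}
\begin{gathered}
0<g_k<1,\qquad \dot g_k\le0,\\
g_k\text{ is non-increasing in $k$ if }p\ge\tfrac12,\text{ and non-decreasing in $k$ if }p\le\tfrac12.
\end{gathered}
\end{equation}

\subsection{The slope of the stake function}

\begin{proposition}\label{p.slope}
If the path from $v\in O$ to the root has $n-1$ breaks, then
\[
-2\le S'(p,v)\le2n\qquad\text{for all }p\in(0,1).
\]
\end{proposition}

Put $\omega=2p\pb$. The proposition asserts that $-n\omega Y^2\le\dot Y\le\omega Y^2$. By continuity, we may assume that $p\ne1/2$. We first bound the individual terms of~\eqref{e.Y}. Note that $\omega y_m=2\pb e_m$, by~\eqref{e.ge}.

\begin{lemma}\label{l.terms}
\leavevmode
\begin{enumerate}
\item For all $k$, $\dot y_k/y_k\le p+e_{m-1}$.
\item If $p<1/2$, then $\dot y_k/y_k\le\omega y_m$ for all $k$.
\item If $p>1/2$, then $\dot y_k/y_k\le(1-1/m)\,\omega y_m$ for all $k\ge m$.
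\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\dot y_k/y_k=p+e_{m-1}+\dot g_k/g_k$, and $\dot g_k\le0$.

(2) By~\eqref{e.ge}, $e_{m-1}=e_m-1+g_m$ and $e_m=\lambda[m]g_m$. Hence
\[
2\pb e_m-p-e_{m-1}=\pb\big(1-(1+\lambda^{m+1})g_m\big).
\]
For $\zeta<0$, we have $\chi(\zeta)\le1/(1+e^\zeta)$, because this rearranges to $\zeta/2\le\tanh(\zeta/2)$. As $x<0$, it follows that $g_m\le\chi((m+1)x)\le1/(1+\lambda^{m+1})$. So the display is non-negative, and~(1) gives the claim.

(3) By~\eqref{e.ge} and the variance bound,
\[
\frac{\dot g_k}{g_k}=\frac{\dot e_k}{e_k}-1-e_{k-1}\le g_1+\dots+g_k-1-e_{k-1}.
\]
By~\eqref{e.mono}, $g_j\le g_1=\pb$, and so $e_j-e_{j-1}\ge p$. Therefore
\[
\frac{\dot y_k}{y_k}\le\sum_{j=2}^kg_j-(e_{k-1}-e_{m-1})\le(k-1)\pb-(k-m)p\le(m-1)\pb.
\]
On the other hand, $\omega y_m=2\pb e_m\ge2\pb\,mp\ge m\pb$.
\end{proof}

We next treat paths without a break. For $b>m$, put
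\[
D(m,b)=\sum_{k=m}^{b-1}y_k=\frac1{2p-1}\Big(m-b\,\frac{[m]}{[b]}\Big).
\]
This quantity is unchanged when $(m,x)$ is replaced by $(b-m,-x)$. Set $\alpha=1-1/m$ if $p>1/2$, and $\alpha=1/(b-m)$ if $p<1/2$. The same replacement turns $\alpha$ into $1-\alpha$.

\begin{lemma}\label{l.line}
Write $D=D(m,b)$. Then $\dot y_k\le\alpha\,\omega D\,y_k$ for $m\le k<b$, and $-\dot D\le(1-\alpha)\,\omega D^2$.
\end{lemma}

\begin{proof}
We always have $y_m\le D$. If $p<1/2$, then $y_m\le D/(b-m)$ by~\eqref{e.mono}. So the first bound follows from Lemma~\ref{l.terms}. Summing it over $k$ gives $\dot D\le\alpha\omega D^2$. Applying this at $(b-m,-x)$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.slope}]
\emph{The bound $\dot Y\le\omega Y^2$.} It suffices to show that $\dot y_k/y_k\le\omega Y$ for each term $y_k$ of~\eqref{e.Y}. Since $y_m\le Y$, Lemma~\ref{l.terms} gives this unless $p>1/2$ and $k<m$. In that case $m\ge2$, and $Y\ge y_m+y_k\ge y_m+y_{m-1}$ by~\eqref{e.mono}. Moreover, $\omega y_{m-1}=2p[m]e_{m-1}/(\lambda[m-1])\ge2pe_{m-1}$. So
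\[
\omega Y\ge2\pb e_m+2pe_{m-1}\ge2e_{m-1}\ge p+e_{m-1}\ge\dot y_k/y_k.
\]

\emph{The bound $-\dot Y\le n\omega Y^2$.} The breaks divide the path into $n$ runs. Along each run, $m(w)$ takes consecutive values $a,\dots,b-1$, and the run contributes $Q=\sum_{k=a}^{b-1}y_k$ to $Y$. It suffices to show that $-\dot Q\le\omega Y^2$.

Suppose that $a\ge m$. Towards the root, $m(w)$ rises by at most one at each step. So all of $m,\dots,b-1$ occur on the path, and $D=D(m,b)\le Y$. Since $Q=D-\sum_{k=m}^{a-1}y_k$, Lemma~\ref{l.line} gives
\[
-\dot Q\le(1-\alpha)\omega D^2+\alpha\omega D^2\le\omega Y^2.
\]

Suppose instead that $a<m$. Then $Q=\frac{[m]}{[a]}D(a,b)$. The factor $[m]/[a]$ is at least one, and it increases with $x$ because $e_{m-1}\ge e_{a-1}$. By Lemma~\ref{l.line}, with $a$ in the role of $m$,
\[
-\dot Q\le\frac{[m]}{[a]}\,\omega D(a,b)^2\le\omega Q^2\le\omega Y^2.\qedhere
\]
\end{proof}

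\subsection{Proving Theorem~\ref{t.tree}}

(1) By Proposition~\ref{p.slope}, $|S'|\le2(K+1)$. If $\e\le1/(K+2)$, then $\kappa\ge K+1$. Apply Lemma~\ref{l.lip} and Proposition~\ref{p.hguarantee} to each player, and then Proposition~\ref{p.solved}.

(2) Take a path $r,w_1,\dots,w_N,v,\ell$, and attach a pendant path of two edges to each of $w_1,\dots,w_{N-1}$. Then $|B|=N+1$ and $K=N-1$. We have $m(v)=1$ and $m(w_i)=2$ for all $i$. Hence, at $v$,
\[
h(p)=\theta_1\theta_2^N=p\Big(1-\frac{\pb^2}{1-p\pb}\Big)^N,
\]
and $G=h$ by Lemma~\ref{l.product}. With $s=\e S(p,v)$, the equality~\eqref{e.three} gives
\[
Z\,\Gamma_h=z^2\Big(\frac{hh''}{2h'}-h'+\frac{h'}\e\Big)+O(z^3),
\]
where the coefficient is evaluated at $p$. As $p\to1$, we have $(h,h',h'')\to(1,1,-2N)$, so the coefficient tends to $1/\e-(N+1)$.

Let $\e>1/(N+1)$, and take $p$ close to one. Then $\Gamma_h(s,t_0)<0$ for some $t_0\in(0,1)$ near $s$. By Lemma~\ref{l.mimic}, there is no pure equilibrium from $(p,v)$.

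Suppose also that $\e\le1/2$. Since $S'\ge-2$, the function $h$ is a guarantee for Mina at every share. In particular, $\Gamma_h(a,s)<0$ for all $a\ne s$. Let Mina open by staking $t_0$ with probability $\gamma$, and $s$ otherwise. The continuous function
\[
[0,1]\ni a\longmapsto(1-\gamma)\,\Gamma_h(a,s)+\gamma\,\Gamma_h(a,t_0)
\]
is negative everywhere if $\gamma>0$ is small: the second term is negative near $a=s$, and the first is bounded away from zero elsewhere. After the opening turn, Mina holds the payment to $h+\eta$, with $\eta$ as small as she likes. So the upper value is less than $h(p,v)$. \qed

\medskip
On a line graph with at least three edges, the open vertex farthest from the root also has $(h,h',h'')\to(1,1,-2)$. Thus $\e_c=1/2$ for all such graphs.

\subsection{Conforming at every turn}\label{s.markov}

Let $\beta=1$ and $\e\le1/(K+2)$. Consider the strategy of conforming at every turn, staking half of one's reserve if the opponent is bankrupt. We show that it is enforcing for each player. The deviation used in the proof of Proposition~\ref{p.solved} can then be taken to depend only on the state and the turn index. So Theorem~\ref{t.tree}(1) holds for the strategy class of~\cite{FHP}.

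If Maxine uses this strategy, then $h(p_i,X_i)$ is a submartingale, by Lemma~\ref{l.lip}. It has positive drift when Mina fails to conform at the first turn. As $\beta=1$, the payment is at least its limit.

If Mina uses it, then $h(p_i,X_i)$ is likewise a supermartingale. We must show that its limit is one on $\{F=\infty\}$. By~\eqref{e.Y} and~\eqref{e.mono}, $S$ is bounded away from zero on $(0,1-\gamma]\times O$, for each $\gamma>0$. Mina's share at most halves at each turn, and her moves lead away from the root. So, whenever $p_i\le1-\gamma$, the game ends within $|V|$ turns with conditional probability bounded away from zero. By L\'evy's zero--one law, $p_i\to1$ almost surely on $\{F=\infty\}$. Lemma~\ref{l.h}(2) completes the argument.

\section{Beyond root-reward trees}\label{s.general}

On a general graph, Mina may drive the share to a kink, where conforming play can be exploited. Maxine forestalls this by using a function that depends on $h$ only near the initial share.

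\subsection{A guarantee that avoids the kinks}

\begin{proposition}\label{p.barrier}
Let $I\subset(0,1)$ be a non-degenerate compact interval on which the set $\II$ of idle vertices is constant. There is $c_I>0$ such that the following holds. Suppose that $\rho>0$, that $[p_0-\rho,p_0+\rho]\subset I$ contains no kink, and that $\e\le c_I\rho$. Then the game is solved at $p_0$. Moreover, the lower value from $(p,v)$ is at least $h(p_0,v)$ for all $p\ge p_0$.
\end{proposition}

\begin{proof}
Constants $c,C>0$ depend only on the graph and $I$. Choose $\delta>0$ so that
\[
p(1-p)\Delta(p,v)\ge3\delta\qquad\text{for }p\in I,\ v\in O\setminus\II.
\]
The set $O\setminus\II$ is not empty, so $3\delta\le p_0<1$. At the cost of a constant factor in $c_I$, we may assume that $\rho\le\delta/4$. Put
\[
\phi(q)=p_0+\rho\tanh\frac{q-p_0}\rho,\qquad\xi(q)=|q-\phi(q)|,\qquad H(q,v)=h(\phi(q),v),
\]
and define
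\[
u(q,v)=\begin{cases}H+\delta\,\xi\,\mathbf 1_O(v)&\text{if }p_0\le q\le1,\\[2pt] H-(5-H^2)\,\xi/\delta&\text{if }p_0-\delta\le q\le p_0.\end{cases}
\]

\emph{Step 1: size and regularity.} Clearly $u\le f$ on $B$, and $u(p_0,\cdot)=h(p_0,\cdot)$. If $q\le p_0-\delta/2$, then $\xi\ge\delta/4$, and so $u\le0$. With $h'$ evaluated at $\phi(q)$, the derivative $u'$ in the two cases is
\[
h'\phi'+\delta(1-\phi')\mathbf 1_O\qquad\text{and}\qquad h'\phi'(1+2H\xi/\delta)+(5-H^2)(1-\phi')/\delta.
\]
Both equal $h'$ at $p_0$. We have $0<\phi'\le1$ and $|\phi''|\le1/\rho$. On the range of $\phi$, the function $h'$ is continuous and piecewise rational, and hence $C$-Lipschitz. With Lemma~\ref{l.h}(3), we conclude that
\begin{equation}\label{e.reg}
|u'|\le C\text{ on }V,\qquad u'\ge c\text{ on }O,\qquad u'\text{ is }C/\rho\text{-Lipschitz}.
\end{equation}

\emph{Step 2: $u$ is a subsolution.} If $v\in\II$, then all its neighbours are open, and $u(q,\cdot)$ is constant on $v$ and its neighbours. For $v\in O\setminus\II$, we claim that
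\begin{equation}\label{e.sub}
\LL u\ge0\qquad\text{and}\qquad u_+-u\ge2\delta.
\end{equation}
Write $\Delta=\Delta(\phi,v)=H_+-H_-$, and recall that $H=\phi H_++(1-\phi)H_-$.

If $q\ge p_0$, then $q=\phi+\xi$ and $u_\pm\ge H_\pm$. So $\LL u\ge\xi(\Delta-\delta)\ge0$, and $u_+-u\ge(1-\phi)\Delta-\delta\ge2\delta$.

If $q\le p_0$, then $q=\phi-\xi$ and $\xi\le\delta$. Here $u$ is a function of $H$ with slope at least one, so $u_+-u\ge(1-\phi)\Delta\ge3\delta$. Also
\[
\LL u=\frac\xi\delta\,\phi(1-\phi)\Delta^2-\xi\Delta\Big(1+\frac\xi\delta(H_++H_-)\Big)\ge\xi\Delta\Big(\frac{\phi(1-\phi)\Delta}\delta-3\Big)\ge0.
\]

\emph{Step 3: property (G1).} We take $[p_0-\delta/2,1]$ as the interval in Definition~\ref{d.guarantee}. Since $s=\e S(p_0,v)\le\e$, we have $q\ge p_0-\delta/2$ if $c_I$ is small.

If $v\notin\II$, then $s$ is the stake used in~\eqref{e.three}. By~\eqref{e.reg}, both $R$ and the Lipschitz constant of $G$ are at most $C$. Hence
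\begin{equation}\label{e.final}
Z\,\Gamma_u\ge z^2\Big(\frac c\e-\frac C\rho\Big),
\end{equation}
which is positive for $z\ne0$ if $c_I$ is small. If $v\in\II$, then $s=0$. Any $t>0$ leads to $q>p_0$, and $\Gamma_u=u(q,v)-u(p_0,v)>0$.

\emph{Step 4: property (G2).} We perturb $u$ so that Maxine can force the counter out of $\II$. Let $d(v)$ be the distance from $v$ to $B$. For $0<\eta<\delta/2$, set
\[
u^\eta(q,v)=u(q-\eta,v)-\eta\delta\big(1-\delta^{d(v)}\big),\qquad q\in J^*=[p_0-\delta+\eta,1].
\]
Then $u^\eta\le f$ on $B$, $u^\eta\ge u-C\eta$, and $u^\eta$ satisfies~\eqref{e.reg}. We check that $\LL u^\eta\ge0$ and $u^\eta_+>u^\eta$ on $J^*\times O$.

Off $\II$, we have $u_+-u_-\ge2\delta$ by~\eqref{e.sub}. So the shift by $\eta$ adds at least $2\eta\delta$ to $\LL u$. The last term of $u^\eta$ lowers each of $\LL u$ and $u_+-u$ by at most $\eta\delta$. This gives both inequalities.

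On $\II$, only the last term varies among $v$ and its neighbours. Some neighbour is at distance $d(v)-1$ from $B$. So $u^\eta_+>u^\eta$, and $\LL u^\eta\ge\eta\delta\,(q\,\delta^{d(v)-1}-\delta^{d(v)})\ge0$, because $q\ge2\delta$.

On $J=[p_0-\delta/2+\eta,1]$, let Maxine stake $s=\e(u_+^\eta-u_-^\eta)/(u^\eta)'$. This is continuous and positive, and it is at most $C\e\le\delta/2$. Thus $q\ge p-\delta/2$ lies in $J^*$. The bound~\eqref{e.final} holds for $u^\eta$, with constants independent of $\eta$. So Lemma~\ref{l.verify} applies.

When the state leaves $J\times O$, either the counter is in $B$, where $u^\eta\le f$, or the share is below $J$, where $u^\eta\le0$. Hence Maxine secures $u^\eta\ge u-C\eta$ from every state in $J^*\times O$. This is (G2).

Thus $u$ is a guarantee for Maxine at $p_0$. By symmetry and Proposition~\ref{p.solved}, the game is solved at $p_0$.

Finally, the strategy of Step~4 stakes proportions in $(0,1)$, so the conventions for $0/0$ are never invoked. From a share $p\ge p_0$, Maxine may therefore set aside her surplus and play as if her share were $p_0$. She secures $h(p_0,v)-C\eta$ in this way.
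\end{proof}

\subsection{Proving Theorem~\ref{t.general}}

(1) Let $\Lambda$ consist of the kinks and the shares at which the set of idle vertices is not locally constant. It is finite by Lemma~\ref{l.h}(1). Apply Proposition~\ref{p.barrier} on a small interval around $p\notin\Lambda$.

(2) For $p_0<p$ outside $\Lambda$, the lower value from $(p,v)$ is at least $h(p_0,v)$ once $\e$ is small. Let $p_0\uparrow p$, and treat the upper value by symmetry.

(3) By continuity of $\Delta$, no vertex is idle on some compact neighbourhood $I'\subset(0,1)$ of $I$. Proposition~\ref{p.barrier}, applied to $I'$ with $\rho$ a small multiple of $\rho(p)$, gives~(a).

For~(c), we may assume that $\e$ is small. There are finitely many kinks. So we can find $p_0\le p$ with $p-p_0=O(\e)$ and with no kink within distance $\e/c_{I'}$ of $p_0$. The lower value is then at least $h(p_0,v)=h(p,v)-O(\e)$. The upper value is symmetric.

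For~(b), take $C$ large, and suppose that $\rho(p)\le\e/C$. The nearest kink $p_*$ then lies in $I'$. Choose $v$ for which
\[
j=h'(p_*-,v)-h'(p_*+,v)\ne0.
\]
Symmetry reverses the sign of $j$, so we may assume that $j>0$. If $p=p_*$, Lemma~\ref{l.mimic} already excludes a pure equilibrium from $(p,v)$.

Otherwise, put $s=\e S(p,v)$ and $q=2p_*-p$, so that $|z|\le2\e/C$. The attainable shares include $[p-sp(1-p),1]$, and $S$ is bounded away from zero on $I'$. So $q$ is attainable when $C$ is large. The kink lies midway between $p$ and $q$, whence
\[
h(q)-h(p)-zh'(p)=-j|z|/2+O(z^2).
\]
By~\eqref{e.three}, $Z\,\Gamma_h=-Rj|z|/2+O(z^2/\e)$, where $R=pS(p,v)$ is bounded away from zero. This is negative when $C$ is large, and Lemma~\ref{l.mimic} applies again. \qed

\section{Directions and open problems}

\subsection{Play near a kink}
Inside the windows of Theorem~\ref{t.general}(3b), we determine the value only to within $O(\e)$, and we do not prove that it exists. It would be interesting to find the first-order correction to $h$, and to decide whether there is a mixed equilibrium.

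\subsection{The threshold for a given graph}
Theorem~\ref{t.tree} is optimal in terms of $|B|$ or $K$, but an individual tree may have a larger threshold. If $m(w)=1$ for every open $w$, as in the half-ladder of~\cite{FHP}, then $S$ does not depend on $p$, and $\e_c=1$. Which graphs have $\e_c=1$? Also, Theorems~\ref{t.threshold} and~\ref{t.general}(3) assume that no vertex is idle. We do not know the order of the window around a share at which the set of idle vertices changes.

\end{document}
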